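\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newenvironment{notation}
  {\begin{list}{}{\setlength{\labelwidth}{3em}\setlength{\labelsep}{1em}%
   \setlength{\leftmargin}{4em}\setlength{\itemsep}{0pt}}}
  {\end{list}}
\newenvironment{parts}
  {\begin{list}{}{\setlength{\labelwidth}{1.5em}\setlength{\labelsep}{.5em}%
   \setlength{\leftmargin}{2em}\setlength{\itemsep}{2pt}}}
  {\end{list}}
\newcommand{\Part}[1]{\item[\upshape#1]}

\newcommand{\gp}{{\mathfrak p}}
\newcommand{\gq}{{\mathfrak q}}
\newcommand{\Acal}{{\mathcal A}}
\newcommand{\Lcal}{{\mathcal L}}
\newcommand{\Ocal}{{\mathcal O}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
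\newcommand{\hhat}{{\hat h}}
\newcommand{\Kab}{K^{\textup{ab}}}
\newcommand{\Kbar}{{\bar K}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Norm}{\mathrm{N}}

\begin{document}

\title[Heights over abelian extensions: a short proof]
{A short proof of the Baker--Silverman height bound over abelian extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker and Silverman showed that on an abelian variety~$A$ over a number
field~$K$, the nontorsion points of~$A(\Kab)$ have canonical height bounded
away from zero. We give a short proof that works inside the torsion-free
group of points that reduce to the origin above two fixed primes. It needs
no information about the size of the torsion subgroup of~$A(\Kab)$, no
complex multiplication, and no induction on ramification.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
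\section*{Introduction}

This note gives a short proof of the following theorem of Baker and
Silverman~\cite{BS}.

\begin{theorem}
\label{theorem:main}
Let $K$ be a number field with maximal abelian extension~$\Kab$, let $A$ be
an abelian variety over~$K$, and let $\hhat$ be the canonical height of a
symmetric ample line bundle~$\Lcal$ on~$A/K$. Then for some
$C=C(A,K,\Lcal)>0$, every point $P\in A(\Kab)$ of infinite order satisfies
\[
  \hhat(P)\ge C.
\]
\end{theorem}

An explicit value for~$C$ appears in Theorem~\ref{theorem:explicit}.

The prototype is the corresponding bound for the multiplicative group, due to
Amoroso and Dvornicich~\cite{AD} over~$\QQ$ and to Amoroso and
Zannier~\cite{AZ} in general. Baker~\cite{Baker} and
Silverman~\cite{Silverman} adapted their method to elliptic curves. When
$K(P)/K$ is ramified at a fixed prime~$\gp$ above~$p$, the method supplies an
automorphism~$\tau$ for which $p(\tau P-P)$ is $\gp$-adically close to the
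origin. This bounds~$\hhat(P)$ from below, provided that $p(\tau P-P)$ is not
the origin itself.

The deep results used in~\cite{BS} are there to deal with this proviso. After
a reduction to geometrically simple abelian varieties, the argument divides
in two. Without complex multiplication, it invokes Zarhin's
theorem~\cite{Zarhin} that $A(\Kab)$ has finite torsion, which rests on the
work of Faltings. With complex multiplication, it finds a prime of ordinary
reduction, determines the Galois action on the torsion of the formal group,
and translates~$P$ by a suitable torsion point. Each half ends with an
induction on ramification. Later proofs for elliptic curves also treat the
two cases by different means; see Table~\ref{table:history}.

\begin{table}[ht]
\centering
\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}\hline
Reference & Scope & Additional tools\\ \hline\hline
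Baker (2003) \cite{Baker} & dim.~1, CM & ordinary reduction\\ \hline
Silverman (2004) \cite{Silverman} & dim.~1, no CM
   & finiteness of torsion over $\Kab$\\ \hline
Baker--Silverman (2004) \cite{BS} & all $A$
   & Zarhin's theorem, CM theory\\ \hline
Jenvrin (2025) \cite{Jenvrin} & dim.~1, CM
   & scalars in the Galois image\\ \hline
Ferraguti--Pagano (2026) \cite{FP} & dim.~1, no CM
   & equidistribution\\ \hline
This note & all $A$ & reduction at a second prime\\ \hline
\end{tabular}
\medskip
\caption{Proofs of Theorem~\ref{theorem:main} and of special cases}
\label{table:history}
\end{table}

We remove the difficulty before it arises. Take primes $\gp$ and~$\gq$ of good
reduction with different residue characteristics, and let
$\Gamma\subset A(\Kab)$ consist of the points that reduce to the origin at
every place above $\gp$ or~$\gq$. This is a \emph{torsion-free} Galois module.
The characteristic polynomials of Frobenius at $\gp$ and~$\gq$ carry any
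nontorsion point to a nonzero point $Q\in\Gamma$, and they multiply the height
by at most a constant. The point $\tau Q-Q$ is again in~$\Gamma$, so if it is
nonzero, then so are all of its positive multiples. Apart from basic facts
about heights and good reduction, the proof uses only Weil's theorem on the
Frobenius endomorphism and the Kronecker--Weber theorem for~$\QQ_p$. Both are
also used in~\cite{BS}.

Our contribution is the passage to~$\Gamma$. The three lemmas below are
variants of known ones, and we prove them in full. The height inequality in
Lemma~\ref{lemma:distance} is a form of the one in \cite[Section~3]{BS}.
Lemma~\ref{lemma:frobenius} comes from \cite{Silverman} and
\cite[Section~4]{BS}, where it is applied in the unramified case, and
Lemma~\ref{lemma:cyclotomic} is a version of the congruence of~\cite{AD}.
Strengthening a congruence by means of a power of~$p$ is a device
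from~\cite{ADZ}. The closest precedent for our strategy is the practice of
first replacing a point by a combination of its conjugates that kills
$p$-power torsion. This is done for the multiplicative group by Amoroso, David
and Zannier~\cite{ADZ} and by Habegger~\cite{Habegger}, and for CM elliptic
curves by Jenvrin~\cite{Jenvrin}. Those arguments need automorphisms that act
on the torsion as known scalars, and ours does not. Finally, Frobenius
polynomials at two primes were used to control all torsion points in
Hrushovski's proof of the Manin--Mumford conjecture~\cite{Hrushovski}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation}
\label{section:notation}

Replacing $\Lcal$ by $\Lcal^{\otimes r}$ multiplies $\hhat$ by~$r$, so we may
assume that $\Lcal$ is very ample. We use it to embed $A$ in~$\PP^n_K$, with
coordinates chosen so that the origin is $O=[1,0,\dots,0]$. The following
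notation stays fixed.

\begin{notation}
\item[$d,\ g$] the degree $[K:\QQ]$ and the dimension of~$A$.
\item[$G$] the group $\Gal(\Kab/K)$. The \emph{commutative} ring $\ZZ[G]$ acts
on $A(\Kab)$.
\item[$\Norm\gp$] the order of the residue field of a prime $\gp$ of~$K$.
\item[$|\cdot|_\gp$] the absolute value on an algebraic closure $\Kbar_\gp$ of
the completion~$K_\gp$, with $|p|_\gp=1/p$ for the residue
characteristic~$p$. For each $\gp$ we fix a $K$-embedding
$\Kab\subset\Kbar_\gp$.
\item[$h$] the Weil height on $\PP^n$. For coordinates in a number field~$L$,
\[
  h\bigl([x_0,\dots,x_n]\bigr)=\sum_w n_w\log\max_i|x_i|_w .
\]
Here $w$ runs over the places of~$L$, each $|\cdot|_w$ extends a standard
absolute value of~$\QQ$, and $n_w=[L_w:\QQ_w]/[L:\QQ]$.
\item[$B$] a nonnegative constant with $\hhat\ge h-B$ on $A(\Kbar)$.
\end{notation}

The canonical height is a Galois invariant, positive semidefinite quadratic
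form, and $\hhat-h$ is bounded \cite[Section~B.5]{HS}. Thus $B$ exists, and
the triangle inequality for $\hhat^{1/2}$ gives
\begin{equation}
\label{equation:triangle}
  \hhat\Bigl(\sum_i a_i\sigma_iP\Bigr)\le\Bigl(\sum_i|a_i|\Bigr)^2\hhat(P)
\end{equation}
for $a_i\in\ZZ$, $\sigma_i\in G$ and $P\in A(\Kab)$.

We call a prime $\gp$ \emph{good} if the Zariski closure $\Acal$ of~$A$ in
$\PP^n$ over the ring of integers $\Ocal_\gp$ of~$K_\gp$ is an abelian scheme,
with group law extending that of~$A$. Smoothness and the group law spread out
from the generic fiber, so all but finitely many primes are good.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A distance to the origin and a torsion-free subgroup}

Let $\gp$ be a good prime of residue characteristic~$p$. The distance from a
point $P=[x_0,\dots,x_n]\in A(\Kbar_\gp)$ to the origin is
\[
  |P|_\gp=\frac{\max_{i\ge1}|x_i|_\gp}{\max_{i\ge0}|x_i|_\gp}.
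\]
It vanishes only for $P=O$. Let $F/K_\gp$ be a finite extension, and let $\pi$
lie in the maximal ideal of its ring of integers~$\Ocal_F$. Scaling the
coordinates of $P\in A(F)=\Acal(\Ocal_F)$ so that the denominator is~$1$, we
see that
\begin{equation}
\label{equation:kernel}
  |P|_\gp\le|\pi|_\gp
  \quad\Longleftrightarrow\quad
  P\in\ker\bigl(\Acal(\Ocal_F)\to\Acal(\Ocal_F/\pi\Ocal_F)\bigr).
\end{equation}
For $P\in A(\Kab)$ we take the maximum over the finitely many conjugates,
\[
  \|P\|_\gp=\max_{\sigma\in G}|\sigma P|_\gp,
\]
and we put
\[
  \Gamma_\gp=\bigl\{P\in A(\Kab):\|P\|_\gp<1\bigr\}.
\]
By~\eqref{equation:kernel}, this is a $\ZZ[G]$-submodule of $A(\Kab)$.

\begin{lemma}
\label{lemma:distance}
Let $P\in\Gamma_\gp$.
\begin{parts}
\Part{(a)} $\|mP\|_\gp=\|P\|_\gp$ for every integer $m$ prime to~$p$.
\Part{(b)} $\|pP\|_\gp\le\max\bigl\{1/p,\|P\|_\gp\bigr\}\cdot\|P\|_\gp$.
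\Part{(c)} If $P\ne O$, then $\hhat(P)\ge-\frac1d\log\|P\|_\gp-B$.
\end{parts}
\end{lemma}

\begin{proof}
(a), (b) Let $t=(t_1,\dots,t_g)$ be parameters for the formal group
of~$\Acal$; see \cite[Section~C.2]{HS}. In $\Ocal_\gp[[t]]$, the ideal of the
zero section is generated both by the~$t_j$ and by the $x_i/x_0$ with $i\ge1$.
Hence $|P|_\gp=\max_j|t_j(P)|_\gp$ on the kernel of reduction. Multiplication
by an integer~$m$ is given by power series over~$\Ocal_\gp$ of the form
$mt+(\text{terms of degree}\ge2)$, so
\[
  |t_j(mP)-mt_j(P)|_\gp\le|P|_\gp^2\qquad\text{for $1\le j\le g$.}
\]
Since $|P|_\gp<1$, the ultrametric inequality gives (a) and~(b) with
$|\cdot|_\gp$ in place of $\|\cdot\|_\gp$. Now apply this to each conjugate
of~$P$.

(c) Let $L=K(P)$. As $P\ne O$, we can choose coordinates for~$P$ in~$L$ with
$x_j=1$ for some $j\ge1$. Every term in the sum defining~$h(P)$ is then
nonnegative. If $w\mid\gp$, then $|\cdot|_w=|\sigma(\cdot)|_\gp$ for some
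$\sigma\in G$, and so
$\max_i|x_i|_w\ge1/|\sigma P|_\gp\ge1/\|P\|_\gp$. These places have total
weight $\sum_{w\mid\gp}n_w=[K_\gp:\QQ_p]/d\ge1/d$. Therefore
$h(P)\ge-\frac1d\log\|P\|_\gp$.
\end{proof}

\begin{corollary}
\label{corollary:torsionfree}
If $\gp$ and $\gq$ are good primes with different residue characteristics,
then $\Gamma_\gp\cap\Gamma_\gq$ is torsion-free.
\end{corollary}

\begin{proof}
Otherwise it contains a point of prime order~$\ell$. By
Lemma~\ref{lemma:distance}(a), $\ell$ is the residue characteristic of both
$\gp$ and~$\gq$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Frobenius operator}

To move points into~$\Gamma_\gp$ we use Weil's theorem
\cite[Sections~19 and~21]{Mumford}: the Frobenius endomorphism~$f$ of a
$g$-dimensional abelian variety over a field with $N$ elements satisfies
$\Phi(f)=0$, where $\Phi\in\ZZ[X]$ is monic of degree~$2g$ and all of its
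complex roots have absolute value~$\sqrt N$.

\begin{lemma}
\label{lemma:frobenius}
For each good prime $\gp$ there is an element $\theta_\gp\in\ZZ[G]$ such that
the following hold for all $P\in A(\Kab)$.
\begin{parts}
\Part{(a)} $\theta_\gp P\in\Gamma_\gp$.
\Part{(b)} If $P$ is nontorsion, then so is $\theta_\gp P$.
\Part{(c)} $\hhat(\theta_\gp P)\le(4\,\Norm\gp)^{2g}\,\hhat(P)$.
\end{parts}
\end{lemma}

\begin{proof}
Let $N=\Norm\gp$, and let $f$ and $\Phi$ belong to the special fiber
of~$\Acal$. A decomposition group surjects onto the Galois group of the
residue field extension, whatever the ramification. So we may choose
$\varphi\in G$ that preserves $|\cdot|_\gp$ and induces $x\mapsto x^N$ on the
residue field of~$\Kab$. Put $\theta_\gp=\Phi(\varphi)$.

(a) If $P$ reduces to $\tilde P$, then $\theta_\gp P$ reduces to
$\Phi(f)\tilde P=O$, so $|\theta_\gp P|_\gp<1$. This holds for every~$P$, and
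$G$ is abelian, so
$|\sigma\theta_\gp P|_\gp=|\theta_\gp\sigma P|_\gp<1$ for all $\sigma\in G$.

(b) Choose $m\ge1$ with $\varphi^mP=P$. The polynomials $\Phi$ and $X^m-1$
have no common root, so $a(X)\Phi(X)+b(X)(X^m-1)=r$ for some $a,b\in\ZZ[X]$
and some integer $r\ne0$. Then $rP=a(\varphi)\theta_\gp P$, so $P$ is torsion
if $\theta_\gp P$ is.

(c) The absolute values of the coefficients of $\Phi$ add up to at most
$(1+\sqrt N)^{2g}\le(4N)^g$. Apply~\eqref{equation:triangle}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A cyclotomic congruence}

For a point of $\Gamma_\gp$ over a highly ramified field, the inequality
$\|Q\|_\gp<1$ is too weak to be useful. We improve it with the local
Kronecker--Weber theorem \cite[Theorem~14.2]{Washington}: every finite abelian
extension of~$\QQ_p$ lies in $\QQ_p(\zeta_m)$ for some~$m$, where $\zeta_m$
denotes a primitive $m$th root of unity. We also recall that $\QQ_p(\zeta_m)$
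has ring of integers $\ZZ_p[\zeta_m]$, that it is unramified over~$\QQ_p$ when
$p\nmid m$, and that $1-\zeta_p$ has absolute value
\[
  \rho=p^{-1/(p-1)}.
\]
Note that $1/p\le\rho<1$.

\begin{lemma}
\label{lemma:cyclotomic}
Let $\gp$ be a good prime with $K_\gp=\QQ_p$, and let $Q\in\Gamma_\gp$. Then
either $\|Q\|_\gp\le\rho$, or there is a $\tau\in G$ with
\[
  \tau Q\ne Q\qquad\text{and}\qquad\|\tau Q-Q\|_\gp\le\rho.
\]
\end{lemma}

\begin{proof}
The field $L=K(Q)$ is abelian over~$K$. Hence all conjugates of~$Q$ lie
in~$A(L)$, and the compositum $L\QQ_p\subset\Kbar_\gp$ is abelian
over~$\QQ_p$. Let $m$ be least such that $L$ is contained in
$F=\QQ_p(\zeta_m)$.

If $p\nmid m$, then $F/\QQ_p$ is unramified. Each $|\sigma Q|_\gp$ is the
absolute value of an element of~$F$ and is less than~$1$, so
$\|Q\|_\gp\le1/p\le\rho$.

If $p\mid m$, then $L\not\subset\QQ_p(\zeta_m^p)$ by minimality, so some
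$\tau\in\Gal\bigl(F/\QQ_p(\zeta_m^p)\bigr)$ moves~$Q$. Its restriction to~$L$
lies in $\Gal(L/K)$ and extends to an element of~$G$, which we also
call~$\tau$. The quotient $\tau\zeta_m/\zeta_m$ is a $p$th root of unity, so
$\tau$ acts trivially on $\Ocal_F=\ZZ_p[\zeta_m]$ modulo $\pi=1-\zeta_p$.
Thus for every $S\in A(F)$, the points $\tau S$ and~$S$ have the same image in
$\Acal(\Ocal_F/\pi\Ocal_F)$, and \eqref{equation:kernel} gives
$|\tau S-S|_\gp\le\rho$. Taking $S=\sigma Q$ and using that $G$ is abelian, we
obtain
\[
  |\sigma(\tau Q-Q)|_\gp=|\tau(\sigma Q)-\sigma Q|_\gp\le\rho
  \qquad\text{for all $\sigma\in G$.}\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem}

Infinitely many rational primes split completely in~$K$, so there is a good
prime $\gp$ with $K_\gp=\QQ_p$. Let $\gq$ be any good prime that does not
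divide~$p$. These choices, like~$B$, depend only on $A$, $K$ and~$\Lcal$, so
Theorem~\ref{theorem:main} follows from the next statement.

\begin{theorem}
\label{theorem:explicit}
With the notation of Section~\ref{section:notation}, and with $\gp$ and $\gq$
as above, every nontorsion point $P\in A(\Kab)$ satisfies
\[
  \hhat(P)\ge\frac{e^{-2(p-1)d(B+1)}}{4\,(16\,p\,\Norm\gq)^{2g}}.
\]
\end{theorem}

\begin{proof}
Let $\Gamma=\Gamma_\gp\cap\Gamma_\gq$ and
\[
  Q=\theta_\gp\theta_\gq P=\theta_\gq\theta_\gp P.
\]
By Lemma~\ref{lemma:frobenius}(a), the first expression lies in~$\Gamma_\gp$
and the second in~$\Gamma_\gq$. So $Q\in\Gamma$, and $Q\ne O$ by
Lemma~\ref{lemma:frobenius}(b). Lemma~\ref{lemma:cyclotomic} now gives a
point~$R$, equal either to $Q$ or to $\tau Q-Q$, with
\[
  R\ne O\qquad\text{and}\qquad\|R\|_\gp\le\rho.
\]
In both cases $R\in\Gamma$, because $\Gamma$ is a $\ZZ[G]$-module.

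Let $k=\lfloor(p-1)d(B+1)/\log p\rfloor$. Since $\Gamma$ is torsion-free
(Corollary~\ref{corollary:torsionfree}), we have $p^kR\ne O$. Since
$1/p\le\rho$, applying Lemma~\ref{lemma:distance}(b) $k$ times gives
$\|p^kR\|_\gp\le\rho^{k+1}$. Hence by Lemma~\ref{lemma:distance}(c),
\[
  \hhat(p^kR)\ge\frac{(k+1)\log p}{(p-1)d}-B\ge1.
\]
In the other direction,
\begin{align*}
  \hhat(p^kR)
  &\le4p^{2k}\,\hhat(Q)
     &&\text{by \eqref{equation:triangle},}\\
  &\le4p^{2k}(16\,p\,\Norm\gq)^{2g}\,\hhat(P)
     &&\text{by Lemma~\ref{lemma:frobenius}(c), twice.}
\end{align*}
The theorem follows, because $p^k\le e^{(p-1)d(B+1)}$.
\end{proof}

\begin{remark}
The operator $\theta_\gp\theta_\gq$ takes values in a torsion-free group, so
by Lemma~\ref{lemma:frobenius}(b) its kernel is exactly the torsion subgroup
of~$A(\Kab)$. This is why we never had to ask whether that subgroup is finite,
and hence whether $A$ has complex multiplication.
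\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{ADZ}
F.~Amoroso, S.~David and U.~Zannier,
\emph{On fields with Property~(B)},
Proc. Amer. Math. Soc. \textbf{142} (2014), 1893--1910.

\bibitem{AD}
F.~Amoroso and R.~Dvornicich,
\emph{A lower bound for the height in abelian extensions},
J. Number Theory \textbf{80} (2000), 260--272.

\bibitem{AZ}
F.~Amoroso and U.~Zannier,
\emph{A relative Dobrowolski lower bound over abelian extensions},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{29} (2000), 711--727.

\bibitem{Baker}
M.~Baker,
\emph{Lower bounds for the canonical height on elliptic curves over abelian
extensions},
Int. Math. Res. Not. (2003), no.~29, 1571--1589.

\bibitem{BS}
M.~Baker and J.~H. Silverman,
\emph{A lower bound for the canonical height on abelian varieties over abelian
extensions},
Math. Res. Lett. \textbf{11} (2004), 377--396; arXiv:math/0312393.

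\bibitem{FP}
A.~Ferraguti and C.~Pagano,
\emph{$K^{\mathrm{ab}}$ has the Bogomolov property for canonical heights},
preprint (2026), arXiv:2609.24938.

\bibitem{Habegger}
P.~Habegger,
\emph{Small height and infinite nonabelian extensions},
Duke Math. J. \textbf{162} (2013), 2027--2076.

\bibitem{HS}
M.~Hindry and J.~H. Silverman,
\emph{Diophantine Geometry: An Introduction},
Graduate Texts in Mathematics 201, Springer, 2000.

\bibitem{Hrushovski}
E.~Hrushovski,
\emph{The Manin--Mumford conjecture and the model theory of difference fields},
Ann. Pure Appl. Logic \textbf{112} (2001), 43--115.

\bibitem{Jenvrin}
J.~Jenvrin,
\emph{Explicit uniform lower bounds for the canonical height on elliptic curves
over abelian extensions},
preprint (2025), arXiv:2511.19712.

\bibitem{Mumford}
D.~Mumford,
\emph{Abelian Varieties},
Oxford University Press, 1970.

\bibitem{Silverman}
J.~H. Silverman,
\emph{A lower bound for the canonical height on elliptic curves over abelian
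extensions},
J. Number Theory \textbf{104} (2004), 353--372.

\bibitem{Washington}
L.~C. Washington,
\emph{Introduction to Cyclotomic Fields}, 2nd ed.,
Graduate Texts in Mathematics 83, Springer, 1997.

\bibitem{Zarhin}
Yu.~G. Zarhin,
\emph{Endomorphisms and torsion of abelian varieties},
Duke Math. J. \textbf{54} (1987), 131--145.

\end{thebibliography}

\end{document}
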